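\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{On density and totally primitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of non-negative integers is totally primitive if it differs in infinitely many elements from every sumset $B+D$ with $|B|,|D|\ge 2$. Two questions going back to Tur\'an, Erd\H{o}s, and S\'ark\"ozy ask how many elements of an arbitrary set must be changed to make it totally primitive, and how dense a totally primitive set can be.

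We answer both by an exact integral test. In particular, every infinite set with counting function $A(x)$ becomes totally primitive after
\[
O\bigl(A(x)/((\log A(x))^2\log\log A(x))\bigr)
\]
changes up to $x$. For the set of all non-negative integers, this bound cannot be divided by any positive power of $\log\log\log x$.

The proof is probabilistic. It studies the largest solution of $X+D\subseteq A$, and weighs the number of elements that $D$ needs at each scale against the constraints that those elements impose at smaller scales.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $A$ be a set of non-negative integers (our conventions are collected at the end of this section). We call $A$ \evid{reducible} if it is a sumset
\[
B+D:=\{b+d: b\in B,\ d\in D\},
\]
where $B,D\subseteq\N$ have at least two elements each. We write $A\sim A'$ if the symmetric difference $A\triangle A'$ is finite, and call $A$ \evid{totally primitive} if no set $A'\sim A$ is reducible.

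These notions are due to Ostmann~\cite{Ost}, who conjectured that the primes are totally primitive; a proof has recently been announced in~\cite{OAI}. Much of the literature deals with particular sets, such as the squares~\cite{SarSze} or the smooth numbers~\cite{ElsHar}. Another part deals with typical sets: Wirsing~\cite{Wir} proved that almost every subset of $\N$ is totally primitive, and further probabilistic and topological results of this kind appear in~\cite{Bie, Leo, BieLeo}.

Our subject is the extremal side of the theory. It rests on the following questions, which go back to Tur\'an and Erd\H{o}s and were first studied by S\'ark\"ozy~\cite{Sar62, Sar65}. Here $A(x):=|A\cap[0,x]|$.

\begin{questions}\label{que:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{que:change} How many elements up to $x$ must one be allowed to add or delete in order to turn an arbitrary infinite set $A\subseteq\N$ into a totally primitive set?
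\item\label{que:dense} How few integers up to $x$ can a totally primitive set omit?
\end{enumerate}
\end{questions}

The second question is the case $A=\N$ of the first. S\'ark\"ozy showed in~\cite{Sar62} that $O(A(x)/\sqrt{\log\log A(x)})$ changes always suffice. In the other direction, he obtained in~\cite{Sar65} a reducibility theorem for sets omitting at most about $x^{1/3}$ integers up to $x$. We know of no later improvement of either bound. The analogous questions modulo a prime $p$ are studied by Gyarmati, Konyagin, and S\'ark\"ozy~\cite{GKS} and by Gyarmati and S\'ark\"ozy~\cite{GyaSar}. In particular, by~\cite{GKS}, a set of residues is reducible if the size of its complement is at most a small constant times $p/\log p$.

We settle Questions~\ref{que:main} in the following sense. A \evid{gauge} is a non-decreasing function $g\colon[2,\infty)\to[1,\infty)$ for which there is a constant $\gamma\ge1$ with $g(x^2)\le\gamma g(x)$ for all $x$. Given a gauge, put
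\begin{equation}\label{eq:f}
f(x):=\frac{x}{g(x)(\log x)^2}.
\end{equation}
We prove (Theorem~\ref{thm:main}) that a totally primitive set can omit as few as $O(f(x))$ integers up to $x$ if and only if
\begin{equation}\label{eq:test}
\limsup_{x\to\infty}\int_x^{e^x}\frac{dt}{g(t)\,t\log t\,\log\log\log t}>0.
\end{equation}
The same condition is necessary and sufficient for $O(f(A(x)))$ changes to be enough for every infinite set $A$.

\begin{example}\label{exa:gauges}
Write $\log_k$ for the $k$-fold iterated logarithm. If $g(x)=\log_2x$ for large $x$, then the integral in Eq.~\eqref{eq:test} is eventually equal to $\log_3x-\log_4x$, so the condition holds. It also holds for $g(x)=\log_2x\,\log_4x$. It fails for $g(x)=\log_2x\,(\log_3x)^\eta$ with $\eta>0$, because the integrand is then integrable at infinity. Thus the critical proportion of omitted integers is $(\log x)^{-2+o(1)}$, well below the proportion $1/\log x$ that the result modulo $p$ would suggest.
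\end{example}

Both halves of the proof start from a standard remark. For fixed $A$ and $D$, the solutions $X$ of $X+D\subseteq A$ are closed under unions, and so are those of $X+D=A$ (see \cite[Lemma~2.1]{LTW} for a recent use of this fact in power semigroups). The largest solution of the inclusion is
\[
(A:D):=\{b\in\N: b+D\subseteq A\},
\]
and $x\in(A:D)+D$ precisely when $x-d+D\subseteq A$ for some $d\in D$ with $d\le x$. A new element of $D$ therefore has two effects: it offers a new way to represent $x$, and it makes $(A:D)$ smaller.

In Section~\ref{sec:building}, we choose $D$ at random, in the manner of Erd\H{o}s's construction of thin additive complements~\cite{Erd}, and show that the first effect prevails when Eq.~\eqref{eq:test} fails. In Section~\ref{sec:obstructing}, we concentrate some of the omitted integers in short windows. This forces $D$ to have many elements at every scale, and the second effect then prevails when Eq.~\eqref{eq:test} holds.

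\subsection*{Generalities.}
Throughout, $\N=\{0,1,2,\ldots\}$, and an interval used as a subset of $\N$ stands for the integers it contains. The counting function of any $X\subseteq\N$ is written $X(x)$. The natural and binary logarithms are $\log$ and $\lg$. The symbols $O$, $\ll$, and $\asymp$ have their usual meaning.

We fix a gauge $g$, its constant $\gamma$, and the function $f$ of Eq.~\eqref{eq:f}. Implied constants may depend on $g$. For $i\ge0$, we set
\[
N_i:=2^{2^i},\qquad g_i:=g(N_i),\qquad \eps_i:=\frac{1}{4^ig_i}.
\]
Then $N_{i+1}=N_i^2$ and $g_i\le g_{i+1}\le\gamma g_i$. Consequently, $f(x)=x^{1-o(1)}$ and
\begin{equation}\label{eq:f-eps}
f(x)\asymp\eps_ix\qquad\text{for }N_i\le x\le N_{i+2}.
\end{equation}
The discrete counterpart of the integral in Eq.~\eqref{eq:test} is
\[
\sigma(m):=\sum_{i=m}^{2^m}w_i\quad(m\ge2),
\qquad\text{where } w_i:=\frac{1}{g_i\log i}.
\]
Note that $w_i$ decreases to $0$.

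We need two probabilistic facts besides the Borel--Cantelli lemma. First, if $Z$ is a finite sum of independent random variables with values in $[0,1]$, then $\EE e^Z\le e^{2\EE Z}$, and hence
\begin{equation}\label{eq:chernoff}
\PP(Z\ge2\EE Z+z)\le e^{-z}\qquad\text{for all }z\ge0.
\end{equation}
The second is Harris's inequality~\cite{Har}: if the elements of a finite set are selected independently, then the probability that several increasing events all occur is at least the product of their probabilities.

\section{Building decompositions}\label{sec:building}

In this section we decompose every set whose complement is sufficiently thin (Proposition~\ref{prop:reducible}). Two lemmas are needed. The first is a discrete form of Riesz's rising sun lemma.

\begin{lemma}\label{lem:sun}
Let $S\subseteq\N$, let $y$ be a positive integer, and let $\lambda>0$ satisfy $S(4y)\le\lambda y/2$. Then at least $y/2$ integers $d\in[y,2y)$ have the property that
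\begin{equation}\label{eq:good}
|S\cap[d,d+L)|\le\lambda L\qquad\text{for all integers }1\le L\le2y.
\end{equation}
\end{lemma}

\begin{proof}
Take the least $d\in[y,2y)$ for which Eq.~\eqref{eq:good} fails, together with an interval $[d,d+L)$ witnessing the failure. Repeat with the least failing integer to the right of this interval, and so on. We obtain disjoint subintervals of $[0,4y]$ that cover all failing integers, and $S$ has density greater than $\lambda$ in each of them. Their total length is therefore at most $S(4y)/\lambda\le y/2$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $G$ be a non-empty finite set with a symmetric relation under which every element is related to at most $\theta|G|$ elements. Let $F\subseteq G$ satisfy $|F|\le|G|/16$, and let $r$ be a positive multiple of $4$ with $r\theta\le2^{-8}$. Choose $d_1,\ldots,d_r\in G$ uniformly and independently. With probability at least $1-2^{1-r}$, there is an index $a$ such that $d_a\notin F$ and $d_a$ is related to no $d_{a'}$ with $a'\ne a$.
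\end{lemma}

\begin{proof}
Form a graph on $\{1,\ldots,r\}$ by joining distinct $a$ and $a'$ when $d_a$ and $d_{a'}$ are related. If the conclusion fails, then $d_a\in F$ for at least $r/2$ indices, or at least $r/2$ vertices are not isolated. The former has probability at most $2^r16^{-r/2}=2^{-r}$.

In the latter case, the graph contains a forest with $r/4$ edges. Once its trees are rooted, such a forest is determined by its $r/4$ non-root vertices and their parents, so there are at most $2^rr^{r/4}$ possible forests. Exposing parents before children, we see that a given one is present with probability at most $\theta^{r/4}$. Hence this case has probability at most $2^r(r\theta)^{r/4}\le2^{-r}$.
\end{proof}

\begin{proposition}\label{prop:reducible}
Assume that $\sigma(m)\to0$. Let $A\subseteq\N$ and $C>0$, and suppose that $S:=\N\setminus A$ satisfies $S(x)\le Cf(x)$ for all $x\ge2$. Then there are infinite sets $B,D\subseteq\N$ such that $B+D$ is a cofinite subset of $A$. If $C$ is small enough in terms of $g$, then one can arrange that $B+D=A$.
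\end{proposition}

\begin{proof}
In this proof, implied constants and the meaning of ``large'' depend only on $g$ and on an upper bound for $C$. If $2^m\le i<2^{m+1}$, then $\sigma(m)\ge(2^m-m)w_i$. Thus $iw_i\to0$, and in particular
\begin{equation}\label{eq:g-large}
\sqrt i/g_i\to0.
\end{equation}

\smallskip
\noindent\textsc{Step 1: The random summand.}
Define $y_0:=N_4$ and $y_{t+1}:=\lfloor\sqrt{i(t)}\rfloor\,y_t$, where $i(t)$ is determined by $N_{i(t)}\le y_t<N_{i(t)+1}$. Note that $y_{t+1}\ge2y_t$. Put
\[
r_t:=2^{i(t)+3}\qquad\text{and}\qquad\lambda_t:=2Cf(4y_t)/y_t.
\]
By Eq.~\eqref{eq:f-eps}, we have $\lambda_t\ll C\eps_{i(t)}$. For each $k\ge4$ there are $O(2^k/\log k)$ indices $t$ with $i(t)=k$, so that
\begin{equation}\label{eq:count}
\sum_{t:\,i(t)=k}r_t\ll\frac{4^k}{\log k}.
\end{equation}
Let $G_t$ be the set of all $d\in[y_t,2y_t)$ satisfying Eq.~\eqref{eq:good} with $y=y_t$ and $\lambda=\lambda_t$. Lemma~\ref{lem:sun} gives $|G_t|\ge y_t/2$. For $t\ge0$ and $1\le a\le r_t$, choose $d_{t,a}\in G_t$ uniformly, all choices being independent, and set
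\[
D:=\{0\}\cup\{d_{t,a}:t\ge0,\ 1\le a\le r_t\}\qquad\text{and}\qquad B:=(A:D).
\]
Then $B+D\subseteq A$, the set $D$ is infinite, and $D(x)\ll(\log x)^2$ by Eq.~\eqref{eq:count}. We claim that
\begin{equation}\label{eq:claim}
\PP(x\notin B+D)\le3x^{-2}\qquad\text{for all large }x\in A.
\end{equation}
Fix such an $x$, let $t$ be the index with $2y_t\le x<2y_{t+1}$, and abbreviate $i:=i(t)$, $y:=y_t$, and $r:=r_t$. We have $x\le2\sqrt i\,y$ and $x+2y\le4\sqrt i\,y\le N_{i+2}$. By Eqs.~\eqref{eq:f-eps} and \eqref{eq:g-large}, there is therefore a number $\theta\asymp\sqrt i\,\eps_i=o(4^{-i})$ such that
\begin{equation}\label{eq:theta}
\frac{4S(x+2y)}{y}\le\theta
\qquad\text{and}\qquad
\frac{2\lambda_sx}{y}\le\theta\quad\text{for all }s>t.
\end{equation}
We will show that $x-d_{t,a}$ is very likely to lie in $B$ for some $a$.

\smallskip
\noindent\textsc{Step 2: The other scales.}
For $d'\in\N$, let $u(d')$ be the proportion of those $d\in G_t$ for which $x-d+d'\in S$, and put
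\[
U:=u(0)+\sum_{s\ne t}\sum_{a=1}^{r_s}u(d_{s,a}).
\]
If $d'<2y$, then $u(d')\le\theta$ by Eq.~\eqref{eq:theta}. In view of Eq.~\eqref{eq:count}, the term $u(0)$ and the terms with $s<t$ contribute $O(4^i\theta)=o(1)$ to $U$.

Now let $s>t$ and $d'\in G_s$. For $d\in G_t$, the integer $x-d+d'$ lies in $[d',d'+x)$. As $x\le2y_s$, this interval contains at most $\lambda_sx$ elements of $S$, so again $u(d')\le\theta$. Moreover, $u(d')=0$ unless $\lambda_sx\ge1$. The last inequality implies $4^{i(s)}\ll x\le4^{2^{i+1}}$, and hence $i(s)\le2^{i+2}$ for large $x$. Finally, averaging over $d'\in G_s$ for each fixed $d$ gives
\[
\EE u(d_{s,a})\le S(4y_s)/|G_s|\le\lambda_s\ll\eps_{i(s)}.
\]
Together with Eq.~\eqref{eq:count}, these estimates yield
\[
\EE U\ll4^i\theta+\sum_{k=i}^{2^{i+2}}w_k\le4^i\theta+2w_i+\sigma(i+2)=o(1).
\]
So $\EE U\le1/64$ for large $x$. Since $U/\theta$ is a finite sum of independent variables with values in $[0,1]$, it follows from Eq.~\eqref{eq:chernoff} that
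\[
\PP(U>1/16)\le\exp(-1/(32\theta))\le\exp(-4^i)\le2^{-r}.
\]

\smallskip
\noindent\textsc{Step 3: The scale of $x$.}
Condition on values of the $d_{s,a}$ with $s\ne t$ for which $U\le1/16$. Let $F$ be the set of all $d\in G_t$ such that $x-d+d'\in S$ for some $d'\in D\setminus G_t$. Then $|F|\le U|G_t|\le|G_t|/16$. Declare $d,d'\in G_t$ to be related if $x-d+d'\in S$ or $x-d'+d\in S$. By Eq.~\eqref{eq:theta}, each element is related to at most $2S(x+2y)\le\theta|G_t|$ elements. Also, $r\theta\le2^{-8}$ for large $x$.

Apply Lemma~\ref{lem:isolated} to $d_{t,1},\ldots,d_{t,r}$. If $a$ is an index as in that lemma, then $x-d_{t,a}+D$ misses $S$, because $x$ itself is not in $S$. Thus $x-d_{t,a}\in B$. Altogether,
\[
\PP(x\notin B+D)\le3\cdot2^{-r}=3N_{i+2}^{-2}\le3x^{-2},
\]
which is Eq.~\eqref{eq:claim}.

\smallskip
\noindent\textsc{Step 4: Conclusion.}
Fix a large integer $x_0$. By Eq.~\eqref{eq:claim} and the union bound, there is a choice of $D$ for which $B+D$ contains every $x\in A$ with $x\ge x_0$. The set $B$ is infinite, since $A$ has density one and $D(x)\ll(\log x)^2$.

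For $C\le1$, we may take $x_0$ to depend on $g$ alone. If $C$ is small enough, then $S(2x_0)=0$ and $\lambda_sx_0<1$ for every $s$. In this case $[d,d+x_0)$ misses $S$ for each $d\in D$: use the first condition when $d\le x_0$, and Eq.~\eqref{eq:good} with $L=x_0$ when $d>x_0$. Hence $[0,x_0)\subseteq B$, and $0\in D$ gives $B+D=A$.
\end{proof}

\section{Obstructing decompositions}\label{sec:obstructing}

We turn to the construction of totally primitive sets (Proposition~\ref{prop:primitive}). For the whole section, we fix $\delta\in(0,1)$ and $A\subseteq\N$, and assume that
\begin{equation}\label{eq:standing}
\limsup_{m\to\infty}\sigma(m)>\delta
\qquad\text{and}\qquad
A(n)\ge n^{1/3}\quad\text{for all large }n\in\N.
\end{equation}
We will add to $A$ a thin set $T$ of test points and delete from it a random set $S$. Put
\[
\kappa:=2^{18}\gamma/\delta,\qquad
\rho_{i,1}:=1,\qquad
\rho_{i,2}:=i^44^{-i},\qquad
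k_{i,\nu}:=\lceil\lg(\rho_{i,\nu}/\eps_i)\rceil\quad(\nu=1,2).
\]
Then $k_{i,\nu}\ll i$. Below, $i$ ranges over the integers $i\ge i_0$, where $i_0$ is sufficiently large in terms of $g$, $\delta$, and $A$. In particular, $\kappa\eps_i\le\rho_{i,2}\le1$ and
\begin{equation}\label{eq:k2}
k_{i,2}+3\le\lg(i^4g_i)+4\le8\log(ig_i).
\end{equation}

\smallskip
\noindent\textsc{Windows.}
Call an integer $j$ \evid{tame} if $A(2^{j+1})\le2^{32}A(2^j)$. Since $A(N_{i+1})/A(N_i)\le2^{2^{i+1}}$, at most $2^i/16$ integers of $[2^i,2^{i+1})$ are not tame. We can therefore choose sets of tame integers
\[
J_{i,1}\subseteq[\tfrac54\cdot2^i,\tfrac32\cdot2^i)
\qquad\text{and}\qquad
J_{i,2}\subseteq[\tfrac74\cdot2^i,2^{i+1})
\]
such that distinct elements of $J_{i,\nu}$ differ by at least $k_{i,\nu}+3$ and
\begin{equation}\label{eq:J}
|J_{i,\nu}|\ge\frac{2^i}{8(k_{i,\nu}+3)}.
\end{equation}
For $j\in J_{i,\nu}$, split $(2^j,2^{j+1}]$ into $2^{k_{i,\nu}}$ intervals of length $\ell_j:=2^{j-k_{i,\nu}}$. The \evid{window} $W_j$ is one of these intervals containing the fewest elements of $A$. We also set
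\[
V_j:=(\ell_j/4,2^{j+1}].
\]
For fixed $i$ and $\nu$, the intervals $V_j$ with $j\in J_{i,\nu}$ are pairwise disjoint. As $k_{i,\nu}\ll i$, they lie in $(N_i,N_i^{3/2}]$ when $\nu=1$, and in $(N_i^{3/2},N_{i+1}]$ when $\nu=2$.

\smallskip
\noindent\textsc{Test points.}
For each $j\in J_{i,1}\cup J_{i,2}$, we choose a set $T_j$ of $N_i^{1/8}$ integers in the middle half of $W_j$. We do so in such a way that $T:=\bigcup_jT_j$ is a Sidon set, meaning that no non-zero integer is a difference of two elements of $T$ in more than one way. The points can be picked greedily, in increasing order of $j$. Indeed, while $T_j$ is being filled, at most $n:=2^{i+1}N_i^{1/8}$ points have been picked, and these exclude at most $2n^3<N_i\le\ell_j/2$ values. By construction, $T(x)\ll x^{1/4}$ and
\begin{equation}\label{eq:middle}
x-d+d'\in W_j\qquad\text{whenever }x\in T_j\text{ and }d,d'\in[0,\ell_j/4].
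\end{equation}

\smallskip
\noindent\textsc{Deletions.}
Set $p(n):=0$ if $n\in T$ or $n\le N_{i_0}$. For $n\in(N_i,N_{i+1}]\setminus T$, set
\[
p(n):=
\begin{cases}
\rho_{i,\nu}&\text{if $n\in W_j$ for some $j\in J_{i,\nu}$},\\
\kappa\eps_i&\text{if $n$ lies in no window}.
\end{cases}
\]
In particular,
\begin{equation}\label{eq:p-lower}
p(n)\ge\kappa\eps_{i+1}\qquad\text{for all }n\in(N_{i_0},N_{i+2}]\setminus T.
\end{equation}
Let $S$ be the random set that contains each $n\in\N$ independently with probability $p(n)$, and define
\[
A':=(A\setminus S)\cup T.
\]
Thus $A'$ contains $T$ and is disjoint from $S$. We first bound the number of changes.

\begin{lemma}\label{lem:cost}
Almost surely, $(A\triangle A')(x)=O(f(A(x)))$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:standing}, we have $T(x)\ll x^{1/4}\ll f(A(x))$ for large $x$. It remains to bound $(A\cap S)(x)$, whose expectation we call $\mu(x)$.

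Put $\eps(n):=\eps_k$ for $n\in(N_k,N_{k+1}]$ and $k\ge0$, and $\eps(n):=1$ for $n\le2$. Outside the windows, $p(n)\le\kappa\eps(n)$. For $j\in J_{i,\nu}$, the choice of $W_j$ gives
\[
\sum_{a\in A\cap W_j}p(a)\le\rho_{i,\nu}2^{-k_{i,\nu}}\,|A\cap(2^j,2^{j+1}]|\le\sum_{a\in A\cap(2^j,2^{j+1}]}\eps(a).
\]
If $W_j$ meets $[0,x]$, then $A(2^{j+1})\le2^{32}A(x)$ because $j$ is tame. So $\mu(x)$ is at most $\kappa+1$ times the sum of $\eps(a)$ over the first $2^{32}A(x)$ elements of $A$. As $\eps$ is non-increasing, we get
\[
\mu(x)\le2^{32}(\kappa+1)\sum_{0\le n<A(x)}\eps(n)\ll\kappa f(A(x)),
\]
where the last step follows from Eq.~\eqref{eq:f-eps} on splitting the sum at $\sqrt{A(x)}$.

By Eq.~\eqref{eq:chernoff} and the Borel--Cantelli lemma, almost surely
\[
(A\cap S)(x)\le2\mu(x)+\sqrt{A(x)}
\]
for all large $x\in A$. Both sides change only at elements of $A$, so the lemma follows.
\end{proof}

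Decompositions will be excluded by looking at one long range of scales at a time. Fix positive integers $c$ and $c'$ such that $\eps_{k+1}\ge2^{-ck}$ for all $k\ge1$ and $2^{c'}\ge192(c+2)$. For a large integer $m$, we use the abbreviations
\[
I:=2^m,\qquad M:=N_{I+1},\qquad h:=2^{(c+2)I},\qquad R:=h^3.
\]
We always assume that $m\ge i_0$ and $I\ge N_{i_0}$. The choice of $c'$ ensures that
\begin{equation}\label{eq:range}
N_i^{1/8}\ge R^8\qquad\text{for all }i\ge m+c'.
\end{equation}
The next lemma shows that one summand of any decomposition is very thin.

\begin{lemma}\label{lem:thin}
Almost surely, the following holds for all large $m$: if $X,Y\subseteq(I,M]$ and $|X|,|Y|\ge R$, then $X+Y$ meets $S$.
\end{lemma}

\begin{proof}
Given $X$ and $Y$, take $Y'\subseteq Y$ with $|Y'|=h$. Since $|Y'-Y'|\le h^2$ and $|X|\ge h^3$, we can greedily find $X'\subseteq X$ with $|X'|=h$ and $|X'+Y'|=h^2$. It suffices to consider such pairs $(X',Y')$, of which there are at most $M^{2h}$.

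Join $x\in X'$ to $y\in Y'$ when $x+y\in T$. As $T$ is a Sidon set, this bipartite graph has no cycle of length four, and so it has at most $h^{3/2}+h\le h^2/2$ edges~\cite{KST}. By Eq.~\eqref{eq:p-lower}, at least $h^2/2$ elements $n\in X'+Y'$ then satisfy $p(n)\ge2^{-cI}$. Hence the probability that some $X'+Y'$ misses $S$ is at most
\[
M^{2h}\exp(-2^{-cI}h^2/2)\le\exp\bigl(h(2^{I+2}-4^I/2)\bigr).
\]
This is summable in $m$, and the Borel--Cantelli lemma applies.
\end{proof}

Let $D\subseteq[0,M]$ be a non-empty set with $|D|\le2R$. We call $x\in T$ \evid{generic} (for $D$ and $m$) if $x\notin D+[0,I]$ and
\[
x-x'\notin D+D-D-D\qquad\text{for every }x'\in T\setminus\{x\}.
\]
By the Sidon property, at most $2R(I+1)+(2R)^4\le R^8/2$ points of $T$ are not generic. The sets $x+D-D$ with $x$ generic are pairwise disjoint. In addition, if $x$ is generic, then
\begin{equation}\label{eq:generic}
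x-d>I\quad\text{and}\quad x-d+d'\notin T
\qquad\text{for all distinct }d,d'\in D\text{ with }d\le x.
\end{equation}
We say that $x$ is \evid{covered} if $x-d+D$ misses $S$ for some $d\in D$ with $d\le x$. For a given $d$, this happens with probability
\[
q(x,d):=\prod_{d'\in D}\bigl(1-p(x-d+d')\bigr).
\]
Notice that neither genericity nor $q(x,d)$ depends on $S$.

\begin{lemma}\label{lem:cover}
Almost surely, the following holds for all large $m$. Let $D\subseteq[0,M]$ with $2\le|D|\le2R$, let $m+c'\le i\le I$, and let $j\in J_{i,1}\cup J_{i,2}$. If every generic point of $T_j$ is covered, then some generic $x\in T_j$ satisfies
\begin{equation}\label{eq:cover}
\sum_{d\in D,\ d\le x}-\log\bigl(1-q(x,d)\bigr)\ge\frac{2^i}{32}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a pair $(D,j)$ for which no generic $x\in T_j$ satisfies Eq.~\eqref{eq:cover}. The events that $x-d+D$ meets $S$ are increasing. By Harris's inequality, each generic $x\in T_j$ thus fails to be covered with probability at least
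\[
\prod_{d\in D,\ d\le x}\bigl(1-q(x,d)\bigr)\ge\exp(-2^i/32)\ge N_i^{-1/16}.
\]
Whether $x$ is covered depends only on $S\cap(x+D-D)$, so these failures are independent. By Eq.~\eqref{eq:range}, there are at least $N_i^{1/8}/2$ generic points in $T_j$, and all of them are covered with probability at most
\[
\exp(-N_i^{1/16}/2)\le\exp(-R^4/2).
\]
For large $m$, the number of pairs $(D,j)$ is at most $(M+2)^{2R}\,2^{I+1}\le\exp(R^2)$. The union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

The rest of the argument is deterministic.

\begin{proposition}\label{prop:primitive}
Under the assumptions in Eq.~\eqref{eq:standing}, there is a totally primitive set $A'$ with $(A\triangle A')(x)=O(f(A(x)))$.
\end{proposition}

\begin{proof}
Fix a set $S$ for which the conclusions of Lemmas~\ref{lem:cost}--\ref{lem:cover} hold, and suppose for a contradiction that $A'\sim B+E$ with $|B|,|E|\ge2$. Choose a large $m$ with $\sigma(m)>\delta$. We may assume that $I$ exceeds every element of $A'\triangle(B+E)$, as well as the two smallest elements of each of $B$ and $E$.

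The sum of $B\cap(I,M]$ and $E\cap(I,M]$ lies in $A'$ and hence misses $S$. By Lemma~\ref{lem:thin} and symmetry, we may assume that the second set has fewer than $R$ elements. Then $D:=E\cap[0,M]$ satisfies $2\le|D|\le2R$.

From now on, let $m+c'\le i\le I$, so that $N_i>I$ by Eq.~\eqref{eq:range}. Let $j\in J_{i,1}\cup J_{i,2}$, and let $x\in T_j$ be generic. As $x\in A'\cap(I,M]$, we can write $x=b+d$ with $b\in B$ and $d\in D$. By Eq.~\eqref{eq:generic} we have $b>I$, so $x-d+D\subseteq A'$ and $x$ is covered. Consequently, Lemma~\ref{lem:cover} provides, for each such $j$, a generic $x\in T_j$ satisfying Eq.~\eqref{eq:cover}.

\smallskip
\noindent\textsc{Step 1: A rough lower bound on $D$.}
Let $j\in J_{i,1}$, and take $x\in T_j$ as just described. Given $d\in D$ with $d\le x$, pick $d'\in D\setminus\{d\}$ with $d'\le I$; note that $I\le\ell_j/4$. If $d\le\ell_j/4$, then $x-d+d'\in W_j\setminus T$ by Eqs.~\eqref{eq:middle} and \eqref{eq:generic}, and so $q(x,d)=0$. Otherwise $d\in V_j$, and Eqs.~\eqref{eq:p-lower} and \eqref{eq:generic} give
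\[
1-q(x,d)\ge p(x-d+d')\ge2^{-ci}.
\]
Therefore, Eq.~\eqref{eq:cover} implies $|D\cap V_j|\ge2^i/(32ci)$. Summing over $j\in J_{i,1}$ and using Eq.~\eqref{eq:J}, we obtain
\begin{equation}\label{eq:rough}
|D\cap(N_i,N_i^{3/2}]|\gg4^i/i^2.
\end{equation}

\smallskip
\noindent\textsc{Step 2: A sharp lower bound on $D$.}
Define
\[
\Delta_i:=|D\cap(N_i,N_{i+1}]|,\qquad
Q_i:=\frac\kappa2\sum_{l=i}^{I}\eps_{l+1}\Delta_l,\qquad
\psi(z):=-\log(1-e^{-z}),
\]
and put $Q_{I+1}:=0$. By Eq.~\eqref{eq:rough}, we have $\Delta_i\ge2$. The function $\psi$ is positive and decreasing on $(0,\infty)$, and $\psi(z)\le2e^{-z}$ for $z\ge1$.

Let $j\in J_{i,2}$, and take a generic $x\in T_j$ satisfying Eq.~\eqref{eq:cover}. The term indexed by $d$ in that equation is at most $\psi(H(d))$, where
\[
H(d):=\sum_{d'\in D\setminus\{d\}}p(x-d+d').
\]
Put $v:=D(\ell_j/4)$ and $\rho:=\rho_{i,2}$. Since $\ell_j/4\ge N_i^{3/2}$, Eq.~\eqref{eq:rough} yields $v\rho\gg i^2$. For $d\le\ell_j/4$, Eqs.~\eqref{eq:middle} and \eqref{eq:generic} give $H(d)\ge(v-1)\rho\ge v\rho/2$. For large $m$, these $d$ thus contribute at most
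\[
2ve^{-v\rho/2}\le\frac8\rho\,e^{-v\rho/4}\le8\cdot4^ie^{-v\rho/4}\le1.
\]

Every other $d\in D$ with $d\le x$ lies in $V_j\subseteq(N_i,N_{i+1}]$. If $i\le l\le I$ and $d'\ne d$ belongs to $D\cap(N_l,N_{l+1}]$, then $x-d+d'\le2N_{l+1}\le N_{l+2}$. Hence $p(x-d+d')\ge\kappa\eps_{l+1}$, by Eqs.~\eqref{eq:p-lower} and \eqref{eq:generic}. As $\Delta_i-1\ge\Delta_i/2$, it follows that $H(d)\ge Q_i$. So Eq.~\eqref{eq:cover} gives
\[
|D\cap V_j|\,\psi(Q_i)\ge\frac{2^i}{32}-1\ge\frac{2^i}{64}.
\]
Summing over $j\in J_{i,2}$ and using Eqs.~\eqref{eq:k2} and \eqref{eq:J}, we arrive at
\begin{equation}\label{eq:sharp}
\Delta_i\,\psi(Q_i)\ge\frac{4^i}{2^{12}\log(ig_i)}.
\end{equation}

\smallskip
\noindent\textsc{Step 3: Summation over the scales.}
We have $Q_i-Q_{i+1}=\kappa\eps_{i+1}\Delta_i/2$ and $\eps_{i+1}\ge\eps_i/(4\gamma)$. By Eq.~\eqref{eq:sharp} and the definition of $\kappa$,
\[
\int_{Q_{i+1}}^{Q_i}\psi(z)\,dz\ge(Q_i-Q_{i+1})\,\psi(Q_i)\ge\frac{8}{\delta g_i\log(ig_i)}\ge\frac{8}{3\delta}\Bigl(w_i-\frac1{i^2}\Bigr).
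\]
For the last inequality, observe that $\log(ig_i)\le3\log i$ if $g_i\le i^2$, while $w_i\le i^{-2}$ otherwise. We now sum over $m+c'\le i\le I$. Since $\psi(z)=\sum_{n\ge1}e^{-nz}/n$, the result is
\[
\frac{\pi^2}{6}=\int_0^\infty\psi(z)\,dz\ge\frac{8}{3\delta}\Bigl(\sigma(m)-c'w_m-\frac1m\Bigr).
\]
But $\sigma(m)>\delta$, so the right-hand side exceeds $2$ when $m$ is large. This is a contradiction.
\end{proof}

\section{Main result}\label{sec:main-result}

Before combining the two constructions, we have to deal with the sets that violate the growth condition in Eq.~\eqref{eq:standing}. For these, arbitrarily few changes suffice.

\begin{proposition}\label{prop:sparse}
Let $A\subseteq\N$ satisfy $A(n)<n^{1/3}$ for infinitely many $n\in\N$, and let $\omega(x)\to\infty$. Then there is a totally primitive set $A'\supseteq A$ with $(A'\setminus A)(x)\le\omega(x)$ for all large $x$.
\end{proposition}

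\begin{proof}
Set $n_0:=0$. For $k\ge1$, choose $n_k\in\N$ with $A(n_k)<n_k^{1/3}$, so large that $\omega(x)\ge k$ for all $x\ge n_k/4$ and
\[
(k+1)(n_k^{1/3}+n_{k-1}+1)^2<n_k/5.
\]
In particular, $n_k>\max(20,\,2k,\,4n_{k-1})$. Put $E_k:=(A\cap[0,n_k])\cup[0,n_{k-1}]$. The set $E_k+E_k-[0,k]$ has fewer than $n_k/5$ elements, so it omits some integer $x_k\in[n_k/4,n_k/2]$. The set $A':=A\cup\{x_1,x_2,\ldots\}$ satisfies the required bound.

Suppose that $A'\sim B+D$ with $|B|,|D|\ge2$, and let $k$ be large. Then
\[
(B+D)\cap[0,n_k]\subseteq E_k\cup\{x_k\},
\]
and $x_k=b+d$ for some $b\in B$ and $d\in D$. Pick $b'\ne b$ among the two smallest elements of $B$, and $d'\ne d$ among the two smallest elements of $D$, so that $b'+d'\le k$. The sums $b+d'$ and $b'+d$ differ from $x_k$ and are at most $x_k+k\le n_k$. Hence they lie in $E_k$, and
\[
x_k=(b+d')+(b'+d)-(b'+d')\in E_k+E_k-[0,k],
\]
contrary to the choice of $x_k$.
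\end{proof}

We can now answer Questions~\ref{que:main}.

\begin{theorem}\label{thm:main}
Let $g$ be a gauge, and put $f(x):=x/(g(x)(\log x)^2)$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} There is a totally primitive set $A\subseteq\N$ with $(\N\setminus A)(x)=O(f(x))$.
\item\label{it:b} For every infinite $A\subseteq\N$, there is a totally primitive set $A'\subseteq\N$ with $(A\triangle A')(x)=O(f(A(x)))$.
\item\label{it:c} $\displaystyle\limsup_{x\to\infty}\int_x^{e^x}\frac{dt}{g(t)\,t\log t\,\log\log\log t}>0$.
\end{enumerate}
If they fail, then every $A\subseteq\N$ with $(\N\setminus A)(x)=O(f(x))$ has a cofinite subset that is a sum of two infinite sets.
\end{theorem}

\begin{proof}
For large $i$, the integral of the function in \ref{it:c} from $N_i$ to $N_{i+1}$ is $\asymp w_i$. Moreover, $N_m\le x<N_{m+1}$ implies $N_{2^m}\le e^x\le N_{2^{m+2}}$. For such $x$ and large $m$, the integral in \ref{it:c} is therefore $\gg\sigma(m)-2w_m$ and $\ll\sigma(m+2)+2w_m$. Since $w_m\to0$, condition \ref{it:c} is equivalent to $\limsup_m\sigma(m)>0$.

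If \ref{it:c} fails, then $\sigma(m)\to0$. Proposition~\ref{prop:reducible} now gives the last assertion of the theorem, and in particular \ref{it:a} fails. Thus \ref{it:a} implies \ref{it:c}.

Next, assume \ref{it:c}, and let $A\subseteq\N$ be infinite. If $A(n)\ge n^{1/3}$ for all large $n$, then Proposition~\ref{prop:primitive} provides the set required in \ref{it:b}. If not, we apply Proposition~\ref{prop:sparse} with $\omega(x):=f(A(x))$ for large $x$. Thus \ref{it:c} implies \ref{it:b}.

Finally, \ref{it:a} is the case $A=\N$ of \ref{it:b}.
\end{proof}

\begin{corollary}\label{cor:main}
Every infinite set $A\subseteq\N$ can be made totally primitive by changing
\[
O\biggl(\frac{A(x)}{(\log A(x))^2\,\log\log A(x)}\biggr)
\]
elements up to $x$. On the other hand, if $\eta>0$ and a set $A\subseteq\N$ omits
\[
O\biggl(\frac{x}{(\log x)^2\,\log\log x\,(\log\log\log x)^\eta}\biggr)
\]
integers up to $x$, then $A\sim B+D$ for some infinite sets $B,D\subseteq\N$.
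\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the first and last functions of Example~\ref{exa:gauges}, each made into a gauge by taking it to be constant on a sufficiently long initial interval.
\end{proof}

\section*{AI disclaimer}

This paper was written by an AI system. The bounds attributed to \cite{Sar62, Sar65, GKS} and the origin of Questions~\ref{que:main} are reported from memory and have not been checked against the original articles. No proof depends on them.

\begin{thebibliography}{99}

\bibitem{Bie} P.-Y.~Bienvenu, \emph{Metric decomposability theorems on sets of integers}, arXiv:2204.11773.

\bibitem{BieLeo} P.-Y.~Bienvenu and P.~Leonetti, \emph{Sumsets modulo ideals: Baire category and descriptive complexity}, arXiv:2611.21418.

\bibitem{ElsHar} C.~Elsholtz and A.~J.~Harper, \emph{Additive decompositions of sets with restricted prime factors}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7403--7427.

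\bibitem{Erd} P.~Erd\H{o}s, \emph{Some results on additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{GKS} K.~Gyarmati, S.~Konyagin, and A.~S\'ark\"ozy, \emph{On the reducibility of large sets of residues modulo $p$}, J. Number Theory \textbf{133} (2013), 2374--2397.

\bibitem{GyaSar} K.~Gyarmati and A.~S\'ark\"ozy, \emph{On reducible and primitive subsets of $\mathbb F_p$, I}, Integers \textbf{15A} (2015), Paper No.~A6.

\bibitem{Har} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Leo} P.~Leonetti, \emph{Almost all sets of nonnegative integers and their small perturbations are not sumsets}, arXiv:2212.13852.

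\bibitem{LTW} L.~Li, S.~Tringali, and C.~Wang, \emph{On cancellativity and power semigroups}, arXiv:2611.40845.

\bibitem{OAI} OpenAI, \emph{The additive indecomposability of the primes}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Ost} H.-H.~Ostmann, \emph{Additive Zahlentheorie}, Springer, Berlin, 1956.

\bibitem{Sar62} A.~S\'ark\"ozy, \emph{\"Uber totalprimitive Folgen}, Acta Arith. \textbf{8} (1962), 21--31.

\bibitem{Sar65} A.~S\'ark\"ozy, \emph{\"Uber reduzible Folgen}, Acta Arith. \textbf{10} (1965), 399--408.

\bibitem{SarSze} A.~S\'ark\"ozy and E.~Szemer\'edi, \emph{On the sequence of squares} (in Hungarian), Mat. Lapok \textbf{16} (1965), 76--85.

\bibitem{Wir} E.~Wirsing, \emph{Ein metrischer Satz \"uber Mengen ganzer Zahlen}, Arch. Math. \textbf{4} (1953), 392--398.

\end{thebibliography}

\end{document}
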